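\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A proof of Kolmogorov scaling for an energy conserving\\
Exact Renormalization Group truncation of $3-d$ turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Exact Renormalization Group flow generated by lowering the
stirring scale, in a truncation which conserves energy and has Lagrangian
memory times. Its integrated form is the stationary Lagrangian Renormalized
Approximation, which keeps all Navier-Stokes triads and has no free parameter.
We prove that a solution exists at every viscosity, and that every solution
obeys $c\,\eps^{2/3}k^{-5/3}\le E(k)\le C\,\eps^{2/3}k^{-5/3}$ throughout the
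inertial range. The constants depend neither on the Reynolds number nor on the
shape of the force. Self-similarity, locality and the direction of the cascade
are not assumed. We also prove that any long plateau of the compensated
spectrum has one universal height.
\end{abstract}

\section{Introduction}

The Exact Renormalization Group (ERG) \cite{We} can treat a fluid stirred only
at large scales. Tomassini \cite{To} took the stirring scale as the running
cutoff and integrated a two-point truncation numerically for ten forces. He
found the slope $-1.666\pm0.001$, with a Kolmogorov constant that varied from
$1.124$ to $1.785$ according to the force. Later ERG determinations of the
spectrum \cite{CT,MM,CDW,Ca} are also numerical. In the closure theories of
\cite{Ka,KG} the exponent comes from inserting a similarity form, or again
from numerical integration.

In this letter we modify the truncation of \cite{To} so that it conserves
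energy, which leads to the closure of \cite{Ka,KG}. We then prove the $-5/3$
law for all its solutions and all admissible forces (Theorem 1). To our
knowledge this is the first such proof for an ERG truncation, or for any
closure that retains the full set of Navier-Stokes triads. The main step is an
inequality for the energy flux (Lemma 2). The theorem concerns the truncated
equations, and the truncation itself remains an approximation.

\section{The model}

An incompressible fluid of viscosity $\nu>0$ fills ${\mathbb R}^3$ and obeys
\[
\partial_tv+(v\cdot\nabla)v-\nu\nabla^2v+\nabla{\sf p}=\xi,\qquad
\nabla\cdot v=0 .
\]
The force $\xi$ is Gaussian, isotropic and white in time, with correlator
$P_{\alpha\beta}(\vec k)F(k)$, where $P$ is the transverse projector. It
injects energy with spectrum $I(k)=k^2F(k)/2\pi^2\ge0$. We assume only that
\begin{equation}\label{force}
\eps=\int_0^\infty I\,dk\in(0,\infty),\qquad
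I(k)\le\frac{\eps\Lambda}{k^2},\qquad
L^2=\frac1\eps\int_0^\infty\frac{I}{k^2}\,dk<\infty .
\end{equation}
The middle condition fixes what we mean by the stirring wavenumber $\Lambda$.
Any nonzero bounded $F$ that is $O(k^{-4})$ at infinity is admissible, so the
forces of \cite{To} are included. The dissipation wavenumber is
$K_d=(\eps/\nu^3)^{1/4}$, and $E(k)$ is the energy spectrum.

We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$, and
$X\asymp Y$ if also $Y\lesssim X$.

\section{ERG in turbulence}

Following \cite{To}, we use the force $F_\Lambda(k)=\Lambda^{-3}F_1(k/\Lambda)$
and lower $\Lambda$ from infinity at fixed $\eps$. The ansatz for the effective
action keeps the bare cubic vertex. It replaces $\nu$ by $f(\Lambda,k)$ and the
noise by $F_\Lambda+g(\Lambda,k)$, so that
\begin{equation}\label{Efg}
E=\frac{F_\Lambda+g}{4\pi^2f}.
\end{equation}
We require the truncated flow to share three properties of the exact
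equal-time statistics.
\begin{itemize}
\item The state depends on the present force, and not on the path leading to it.
\item The nonlinearity conserves energy.
\item A uniform random velocity has no effect on the transfer \cite{Kr}.
\end{itemize}

Let us first write the loops. For two wavevectors of lengths $p,q$ whose angle
has cosine $\mu$, put
\[
k^2=p^2+q^2+2pq\mu,\qquad \av X=\frac34\int_{-1}^1(1-\mu^2)X\,d\mu ,
\]
\[
A_p=p^2-\frac{q^2}2-\frac{q^2(p^2-q^2)}{2k^2},\qquad
A=A_p+A_q=\frac{p^2+q^2}2+\frac{(p^2-q^2)^2}{2k^2},
\]
where $A_q$ is $A_p$ with $p$ and $q$ exchanged. Given a symmetric memory time
$\theta(k,p,q)$, the one-loop damping and noise are
\begin{equation}\label{loops}
\ell(p)=\frac43\int\av{\theta A_p}E(q)\,dq,\qquad
Q(k)=\frac12\iint_\triangle(1-\mu^2)\,\theta A\,\frac{k}{pq}E(p)E(q)\,dp\,dq .
\end{equation}
Here $\triangle$ is the region $|p-q|<k<p+q$. The transfer $T=Q-\ell E$ is the
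standard expression \cite{Or}
\[
T(k)=\iint_\triangle\theta\,(c_kc_p+c_q^3)\,E(q)\,[k^2E(p)-p^2E(k)]\,
\frac{dp\,dq}{q},
\]
where $c_k$ is the cosine of the angle opposite the side $k$ of the triangle.
The two forms are related by
$(c_kc_p+c_q^3)k^2dk/q=(1-\mu^2)A_p\,d\mu$.

For the memory time we take Kaneda's Lagrangian one \cite{Ka}:
\begin{gather}
\theta=\int_0^\infty G_kG_pG_q\,dt,\qquad G_k=e^{-\Phi_k(t)},\qquad
H_k(t)=\int_0^t(t-r)G_k(r)\,dr,\nonumber\\
\Phi_k(t)=\nu k^2t+\int\kappa(k,q)H_q(t)E(q)\,dq,\qquad
\kappa(k,q)=\frac{k^2q^2}2\int_{-1}^1
\frac{(1-\mu^2)^2\,d\mu}{k^2+q^2+2kq\mu}.\label{Phi}
\end{gather}
The kernel $\kappa$ describes the decorrelation of the velocity along
trajectories by the pressure.

Finally we let the scale derivative act on the whole loop, an idea used in
other settings in \cite{Kat}. The truncated flow is then
\[
\Lambda\partial_\Lambda(2k^2f)=\Lambda\frac{d\ell}{d\Lambda},\qquad
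\Lambda\partial_\Lambda\Big(\frac{k^2g}{2\pi^2}\Big)=\Lambda\frac{dQ}{d\Lambda},
\]
with $f=\nu$ and $g=\ell=Q=0$ at $\Lambda=\infty$. Both sides are total
derivatives. Integrating and using (\ref{Efg}), we get
\begin{equation}\label{main}
(2\nu k^2+\ell)\,E=I+Q .
\end{equation}
Equations (\ref{loops})--(\ref{main}) are the stationary Lagrangian
Renormalized Approximation \cite{Ka,KG}. By a {\it solution} we mean any
$E\ge0$ with $\int(1+k^2)E\,dk<\infty$ that satisfies (\ref{main}) almost
everywhere. No regularity in $k$ or in $\Lambda$ is assumed.

These equations are well defined. Since $k^2\ge(1-\mu^2)\max(p,q)^2$ and
$k\ge|p-q|$,
\begin{equation}\label{elem}
\tfrac12\le\frac{A}{\max(p,q)^2}\le3,\qquad
(1-\mu^2)A\le3k^2,\qquad (1-\mu^2)|A_p|\lesssim p^2+q^2 .
\end{equation}
In the same way $\kappa(k,q)\asymp\min(k,q)^2$. When $\int q^2E<\infty$,
equation (\ref{Phi}) is therefore a Volterra equation with a bounded Lipschitz
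kernel, and Picard iteration gives a unique solution $\Phi\ge0$. Moreover
$\theta\le1/[\nu(k^2+p^2+q^2)]$. For bounded $\psi$, Fubini's theorem thus gives
\begin{equation}\label{weak}
\int\psi T\,dk=\frac23\iint W_\psi E(p)E(q)\,dp\,dq,\quad
W_\psi=\av{\theta A(\psi(k)-\psi(p))}+\av{\theta A_q}(\psi(p)-\psi(q)).
\end{equation}
The kernel $W_\psi$ is symmetric in $p,q$, and
$|W_\psi|\lesssim\sup|\psi|/\nu$. It vanishes for constant $\psi$, so every
solution has $2\nu\int k^2E=\eps$. Both $W_\psi$ and $\kappa$ vanish at $q=0$,
so a uniform velocity has no effect. All three requirements are met.

\section{The ERG flow}

We now derive the properties of the loops that control the flow. Set
\[
\tau(k)=\theta(k,k,k),\qquad \Omega(k)=\int_0^kq^2E\,dq,\qquad
\nu_T(k)=\nu+\int_k^\infty\tau E\,dq .
\]

\subsection{The memory time}

\begin{lemma}
Let $\nu\ge0$ and $E\ge0$ not both vanish, and let $\Phi$ solve (\ref{Phi}).

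(a) $\theta$ is nonincreasing in each argument, and
$\tau(m)\le\theta\le3\tau(m)$ with $m=\max(k,p,q)$.

(b) For $q\le p$, the ratio $\theta(k,p,q)/\theta(p,p,q)$ lies between $1$ and
$w=\dfrac{2p^2+q^2}{k^2+p^2+q^2}$.

(c) $H_k(t)\asymp t\min(t,\tau(k))$ and
$1/\tau(k)\asymp\Omega(k)^{1/2}+k^2\nu_T(k)$.
\end{lemma}

\pf Write $\kappa=\min(k,q)^2\,n(x)$ with $x=\min(k,q)/\max(k,q)$. Up to a
constant factor, $n(x)$ is the mean of $|r|^{-2}$ over a sphere of radius $x$
in ${\mathbb R}^7$ centered at distance $1$ from the origin. This function is
superharmonic, so $n$ decreases. On the other hand $x^2n(x)$ increases, because
$x^2/(1+x^2+2x\mu)$ does for $x\le1$. It follows that $\Phi_k$ is
nondecreasing in $k$ and $\Phi_k/k^2$ is nonincreasing.

Each $\Phi_k$ is convex in $t$ and vanishes at $t=0$. For such a function
$\Psi$ and for $\lambda\ge1$ we have $\lambda\Psi(t)\le\Psi(\lambda t)$, hence
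$\int e^{-\lambda\Psi}dt\ge\lambda^{-1}\int e^{-\Psi}dt$. This proves (a).

For (b), let $\Psi=2\Phi_p+\Phi_q\ge(2+q^2/p^2)\Phi_p$. The difference
$\Phi_k-\Phi_p$ lies between $0$ and $(k^2/p^2-1)\Phi_p$. So
$\Phi_k+\Phi_p+\Phi_q$ lies between $\Psi$ and $\Psi/w$, and the same
inequality gives (b).

For (c), define $t_k$ by $\Phi_k(t_k)=1$. Then $G_k\ge1/e$ before $t_k$, and
$G_k\le e^{-t/t_k}$ after it. Hence $\tau(k)\asymp t_k$ and
$H_k\asymp t\min(t,t_k)$. Since $t_k$ is nonincreasing in $k$, equation
(\ref{Phi}) at $t=t_k$ reads $1\asymp t_k^2\Omega(k)+t_kk^2\nu_T(k)$. \qed

\subsection{The energy flux}

The coefficients $A_p,A_q$ change sign, and a triad can send energy either way.
We look for a filter for which the angular average is always positive. For
$0<\delta<1/3$ and $K>0$ let
\[
D(k)=\min\{(k/K)^\delta,(K/k)^{1+\delta}\},\qquad
\psi_K(k)=\int_0^kD(s)\frac{ds}s,\qquad \chi_K=1-\frac{\psi_K}{\psi_\infty},
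\]
where $\psi_\infty=1/\delta+1/(1+\delta)$. The flux through the low-pass filter
$\chi_K$ is $\Pi(K)=-\int\chi_KT\,dk$.

\begin{lemma}
There is an absolute $\delta>0$ such that, for all $q\le p$ and all $K$,
\begin{gather}
\av{\theta A_q}\asymp\tau(p)q^2,\qquad
\av{\theta A_p}\asymp\tau(p)p^2,\label{damp}\\
W_{\psi_K}(p,q)\asymp\tau(p)\,q^2\,m_K(p,q),\qquad
m_K=\min\{1,(p/K)^\delta,(K/q)^{1+\delta}\}.\label{W}
\end{gather}
\end{lemma}

\pf Rescale so that $p=1$. Put $x=q$, $z=x^2$ and $u=1-z$. Divide $\theta$ by
$\theta(1,1,x)\asymp\tau(1)$, and divide $\psi=\psi_K$ by $D(1)$. Then
$0\le k\le2$, and $\theta$ lies between $1$ and $w=(2+z)/(1+z+k^2)\le2$. Also
\[
A=\frac{1+z}2+\frac{u^2}{2k^2},\qquad
A_q=\frac z2+\frac u2\,(k^{-2}-1),\qquad A_p=1-\frac z2-\frac{zu}{2k^2}.
\]
The bracket is a spherical mean in ${\mathbb R}^5$, where
$\nabla^2k^{-s}=s(s-3)k^{-s-2}$. Therefore
$\av{k^{-s}}={}_2F_1(\frac s2,\frac{s-3}2;\frac52;z)$. In particular
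\[
\av{k^2}=1+z,\quad \av k=1+\frac{2z}5-\frac{z^2}{35},\quad
\av{k^{-1}}=1-\frac z5,\quad \av{k^{-2}}=1-h,\quad \av{k^{-3}}=1 .
\]
The series $h=z/5+\dots$ has positive coefficients and equals $1/4$ at $z=1$.
Hence $z/5\le h\le z/5+z^2/20\le z/4$.

{\it Step 1: the damping.} We have
$\theta\ge\min(1,w)=[1+(k^2-1)_+/(2+z)]^{-1}$. Now $k^2-1\le x(1+2\mu)$,
$x/(2+z)\le1/3$ and $\av{(1+2\mu)_+}=135/128$. By Jensen's inequality,
$\av\theta\ge128/173>0.72$. Since $\theta$ and $A_q$ both decrease with $k$,
Chebyshev's integral inequality gives
\begin{equation}\label{cheb}
\av{\theta A_q}\ge\av\theta\,\frac{z-uh}2\ge0.36\,z\,(1-u/4).
\end{equation}
From $|\theta-1|\le|1-k^2|$ we get
$\av{\theta(k^{-2}-1)}\le-h+\av{(1-k^2)^2/k^2}=z-2h$. So
$\av{\theta A_q}\le3z/2$. Finally $0.36-\frac14\le\av{\theta A_p}\le2$. This
proves (\ref{damp}).

{\it Step 2: the upper bound.} Let $X=\av{\theta A(\psi(k)-\psi(1))}$ and
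$\Delta=\psi(1)-\psi(x)$, so that $W=X+\av{\theta A_q}\Delta$. The function
$\psi$ is concave, and $\theta-1$ has the sign of $1-k$. Hence
\[
X\le\av{A(k-1)}\le\frac{2z}5+\frac12\Big(h-\frac z5\Big)\le z ,
\]
and $W\lesssim z(1+\Delta)$.

{\it Step 3: the lower bound.} Since $s^{1+\delta}D(s)$ is nondecreasing,
\[
\psi(k)-\psi(1)\ge\int_1^ks^{-2-\delta}ds\ge(1-1/k)-2\delta(1-1/k)^2 .
\]
The second inequality uses $1-s^{-\delta}\le\delta\ln k\le2\delta(1-1/k)$ for
$1\le s\le k\le2$, and $s^{-\delta}-1\le\delta(1/s-1)$ for $s\le1$. We have
$\theta A\le6$ and $\av{(1-1/k)^2}=2z/5-h\le z/5$. So the term in $\delta$
lowers $X$ by at most $3\delta z$. For the main term,
\[
\theta\Big(1-\frac1k\Big)\ge w\Big(1-\frac1k\Big)\ge
1-\frac1k-b\,\frac{(k-1)^2}k,\qquad
b=\max_{k\ge0}\frac{k+1}{1+z+k^2}=\frac{1+\sqrt{2+z}}{2(1+z)} .
\]
Here $b\le1.21$ and $(1+z)b\le1.37$. The averages listed above give
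\[
\av{\theta(1-1/k)}\ge(1-b)\frac z5,\qquad
\av{\theta(1-1/k)k^{-2}}\ge-h-b\Big(2h-\frac z5\Big)\ge-0.508\,z ,
\]
where we used $2h-z/5\le z(2+z)/10$ and $(2+z)b\le2.58$. Combining them with
the two coefficients of $A$,
\begin{equation}\label{X}
X/z\ge0.063-0.1\,u-0.254\,u^2-3\delta .
\end{equation}

This can be negative, and the damping term has to compensate for it. Since
$s^{-\delta}D(s)$ is nonincreasing, $\Delta\ge(1-x^\delta)/\delta$. As a power
series in $u$, the right side has positive coefficients, which tend to $1/(2n)$
as $\delta\to0$. Write $\Delta=\delta\Delta+(1-\delta)\Delta$ and keep five
terms of the series in the second piece. By (\ref{cheb}) and (\ref{X}),
\[
W/z\ge0.27\,\delta\Delta+Z(u)-O(\delta)
\]
uniformly in $u\in[0,1]$, where
\begin{align*}
Z(u)&=0.063-0.1u-0.254u^2+0.18\Big(1-\frac u4\Big)\sum_{n=1}^5\frac{u^n}n\\
&\ge0.063+0.08u-0.209u^2+0.0375u^3+0.03u^4\\
&\ge0.033+0.0425u-0.074u^2\ \ge\ 0.0015 .
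\end{align*}
The third line uses $u^3\ge2u^2-u$ and $u^4\ge2u^2-1$, and then concavity. We
fix $\delta$ so small that the $O(\delta)$ term is below $0.001$. Then
$W\gtrsim z(1+\Delta)$.

In the original units we have shown
$W\asymp\tau(p)q^2[\psi_K(p)-\psi_K(q)+D(p)]$. The bracket is comparable to
$m_K$ in each of the cases $p\le K$, $q<K<p$ and $K\le q$. \qed

From now on $\delta$ is fixed. Then
$\chi_K\asymp\min\{1,(K/k)^{1+\delta}\}$ and $1-\chi_K\lesssim(k/K)^\delta$.
For every spectrum, stationary or not, $\ell\ge0$ and
\begin{equation}\label{flux}
\Pi(K)\asymp\iint_{q<p}m_K(p,q)\;\tau(p)E(p)\;q^2E(q)\,dp\,dq .
\end{equation}

\subsection{The scale invariant limit}

\begin{lemma}
Let $\nu_n\to\nu\ge0$. Let $E_n\ge0$ be measures with $\int k^2E_n<\infty$ and
$\sup_{n,K}K^{-4/3}\Omega_n(K)<\infty$, converging vaguely on $(0,\infty)$ to
$E$, with $(\nu,E)\ne0$. Along a subsequence, $\Phi^n$ converges locally
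uniformly to a solution of (\ref{Phi}) for $(\nu,E)$, and $\theta_n\to\theta$
locally uniformly away from $k=p=q=0$.
\end{lemma}

\pf The bound on $\Omega_n$ gives $\int\kappa(k,q)E_n=O(k^{4/3})$, with
uniformly small contributions from $q\to0$ and $q\to\infty$. Thus
$\Phi^n_k(t)=O(k^2t+k^{4/3}t^2)$. The family is equicontinuous in $t$ by
convexity, and in $k$ by the two monotonicity properties in the proof of
Lemma 1. The Arzel\`a-Ascoli theorem gives a limit, which solves (\ref{Phi}).
For $k>0$ and $t\ge1$ we have $\Phi^n_k(t)\ge t\Phi^n_k(1)$, and
$\Phi_k(1)>0$. So $\theta_n$ converges by dominated convergence. \qed

\begin{lemma}
For $\nu=0$ and $E=k^{-5/3}$, equation (\ref{Phi}) has exactly one solution.
It depends only on $s=tk^{2/3}$, and $\tau\asymp k^{-2/3}$.
\end{lemma}

\pf Existence follows from Lemma 3 applied to $k^{-5/3}{\bf1}_{k<n}$. For any
solution, Lemma 1(c) gives first $\tau\lesssim k^{-2/3}$, then
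$\nu_T\lesssim k^{-4/3}$, and then $\tau\asymp k^{-2/3}$.

Take two solutions. By Lemma 1(c) the number
$\lambda=\sup_{k,t}\max(H/\tilde H,\tilde H/H)$ is finite. By (\ref{Phi}),
$\tilde\Phi\le\lambda\Phi$. Suppose $\lambda>1$. The constants $c_i>0$ below
may depend on $\lambda$, but not on $k$ or $t$.

Both $\Phi$ and $\tilde\Phi$ are $O(s^2)$. So there is $s_0>0$ such that
$\tilde H/H\ge(1+1/\lambda)/2$ for $s\le2s_0$. On $s\le\lambda s_0$ we have
$\partial_t^2\Phi_k=\int\kappa\,G_qE\,dq\ge c_1k^{4/3}$, from the range
$q\le k$. Hence $\Phi(\lambda t)-\lambda\Phi(t)\ge c_2$ for $s_0/2\le s\le s_0$.
Therefore $\tilde G(t)\ge G(\lambda t)$ everywhere, with a gap at least $c_3$
on this interval. For $s\ge2s_0$ it follows that
\[
\tilde H(t)\ge\lambda^{-2}H(\lambda t)+c_4\,tk^{-2/3}\ge(1/\lambda+c_5)H(t),
\]
since $H$ is convex and $H\lesssim tk^{-2/3}$. The same holds with the two
solutions exchanged, which contradicts the definition of $\lambda$. So
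$\lambda=1$. Rescaling $k$ at fixed $s$ maps solutions to solutions, so the
unique solution depends only on $s$. \qed

Using the memory time of this solution we define
\begin{equation}\label{CK}
C_*^{-3/2}=\frac{2}{3\psi_\infty}\iint W_{\psi_1}(p,q)\,(pq)^{-5/3}\,dp\,dq .
\end{equation}
The integral is positive and finite by (\ref{W}). The filter $\chi_1$ is a
superposition of sharp cutoffs, so (\ref{CK}) is the usual flux integral of the
similarity solution.

\section{Results}

\begin{theorem}
There are absolute constants $c,C,B>0$ with the following properties, for
every $\nu>0$ and every force satisfying (\ref{force}).

(i) Equations (\ref{loops})--(\ref{main}) have a solution.

(ii) Every solution has $\int E\,dk\le C(\eps L)^{2/3}$. For
$\Lambda\le K\le K_d$,
\begin{equation}\label{const}
0\le1-\Pi(K)/\eps\le C\big[(\Lambda/K)^{\delta/2}+(K/K_d)^{1/2}\big].
\end{equation}

(iii) Every solution satisfies, for almost every $k$ with
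$B\Lambda\le k\le K_d/B$,
\[
c\,\eps^{2/3}k^{-5/3}\le E(k)\le C\,\eps^{2/3}k^{-5/3}.
\]

(iv) For each $\eta>0$ there is $\sigma>0$, depending only on $\eta$, with this
property. Suppose that $\Lambda/\sigma\le K\le\sigma K_d$ and that, for a
solution $E$ and some number $C_K$,
\[
|\eps^{-2/3}k^{5/3}E(k)-C_K|\le\sigma\qquad
\mbox{for almost every }k\in[\sigma K,K/\sigma].
\]
Then $|C_K-C_*|\le\eta$.
\end{theorem}

By (iii), the slope between two inertial wavenumbers $k_1<k_2$ is
$-5/3+O(1/\ln(k_2/k_1))$, uniformly in the force. So the exponent is exactly
$-5/3$. By (ii) and (iii), for a fixed shape of the force the total energy
stays between two positive multiples of $(\eps/\Lambda)^{2/3}$ as $\nu\to0$,
while the dissipation remains $\eps$. This is the dissipative anomaly. By (iv),
different forces cannot produce plateaus of different heights.

We prove the estimates first and existence last. We use units with $\eps=1$.

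\subsection{Upper bounds}

Let $\eps_K=\int\chi_KI\le1$, which is nondecreasing in $K$. Multiplying
(\ref{main}) by $\chi_K$ and integrating,
\begin{equation}\label{bal}
\Pi(K)+2\nu\int\chi_Kk^2E\,dk=\eps_K .
\end{equation}
The integrand in (\ref{flux}) is nonnegative, so we may keep any part of it.
Let $Y=\int_{K/2}^Kk^2E\le\Omega(K)$. The regions $q<K<p$ and $K/2<q<p<K$ give,
respectively,
\[
\Omega(K)\nu_T(K)\lesssim\eps_K,\qquad \tau(K)Y^2\lesssim K^2\eps_K .
\]
With Lemma 1(c) this yields
$Y^2\lesssim\eps_KK^2\Omega(K)^{1/2}+\eps_K^2K^4/Y$. Hence
\[
Y\lesssim\eps_K^{1/2}K\,\Omega(K)^{1/4}+\eps_K^{2/3}K^{4/3}.
\]
Sum this over the scales $2^{-j}K$, $j\ge0$, using that $\eps_K$ and $\Omega$
are nondecreasing. We get the same inequality with $\Omega(K)$ in place of $Y$.
Therefore, for all $K$,
\begin{equation}\label{up}
\Omega(K)\lesssim\eps_K^{2/3}K^{4/3}\le K^{4/3}.
\end{equation}
H\"older's inequality gives $\eps_K\lesssim(KL)^{1+\delta}$. Summing (\ref{up})
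over octaves, we find
\begin{equation}\label{en}
\int_K^\infty E\lesssim K^{-2/3},\qquad
\int_0^KE\lesssim L^{2/3}(KL)^{2\delta/3}.
\end{equation}
The choice $K=1/L$ proves the energy bound in (ii).

Next, Lemma 1(c) gives $-\nu_T'=\tau E\lesssim E/(k^2\nu_T)$. Thus
$\nu_T(K)^2-\nu^2\lesssim\int_K^\infty E/k^2\lesssim K^{-8/3}$. It follows that
\begin{equation}\label{nuT}
\int_K^\infty\tau E\lesssim K^{-4/3}\ \mbox{ for all }K,\qquad
\tau(K)\gtrsim K^{-2/3}\ \mbox{ for }K\le K_d .
\end{equation}

\subsection{Constant flux and locality}

By (\ref{bal}),
$1-\Pi(K)=\int(1-\chi_K)I+2\nu\int\chi_Kk^2E\ge0$. Split the first integral at
$\sqrt{\Lambda K}$ and use $\int_k^\infty I\le\Lambda/k$. Split the second at
$\sqrt{KK_d}$, using (\ref{up}) below that point and $2\nu\int k^2E=1$ above
it. This gives (\ref{const}).

By (\ref{up}) and (\ref{nuT}), the octaves $p\asymp p_0$ and $q\asymp q_0\le p_0$
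contribute at most $C(q_0/p_0)^{4/3}m_K(p_0,q_0)$ to (\ref{flux}). Summing the
geometric series, we obtain for $M\ge2$
\begin{equation}\label{loc}
\mbox{the pairs }(p,q)\notin[K/M,MK]^2\mbox{ contribute }O(M^{-\delta})
\mbox{ to }\Pi(K).
\end{equation}
This is the locality of the cascade.

Let $K/\Lambda$ and $K_d/K$ be large enough that $\Pi(K)\ge1/2$. Fix an
absolute $M$ for which the contribution (\ref{loc}) is below $1/4$. Then
(\ref{flux}) and (\ref{nuT}) give $\int_{K/M}^{MK}q^2E\gtrsim K^{4/3}$. We apply
this at $K/M$ and at $4MK$, and use Lemma 1(c). For $K/\Lambda$ and $K_d/K$
above an absolute constant, the result is
\begin{equation}\label{low}
\Omega(K)\asymp K^{4/3},\qquad \tau(K)\asymp K^{-2/3},\qquad
\int_{4K}^{4M^2K}E\gtrsim K^{-2/3}.
\end{equation}

\subsection{Pointwise bounds}

Fix $K\in[B\Lambda,K_d/B]$ with $B$ large, and use units in which also $K=1$.
Let $U=[1/2,2]$. Then $\nu\le1$, $I\lesssim1$ on $U$, and $\tau\asymp1$ on
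$[1/4,4M^2]$. By (\ref{up}),
$\int_0^\rho q^sE\,dq\lesssim\rho^{s-2/3}$ for $s=5/6,1,2$.

For $\rho<1/8$ we separate the triads whose partner mode has $q<\rho$. We write
$\ell=\ell_<+\ell_>$ accordingly, and for $k\in U$ we write $Q=JE+Q_>$, where
\[
(JE)(k)=\int J(k,p)E(p)\,dp,\qquad
J(k,p)={\bf1}_{|k-p|<\rho}\int_{|k-p|}^\rho(1-\mu^2)\,\theta A\,
\frac k{pq}E(q)\,dq\ge0 .
\]
With $a=2\nu k^2+\ell$, which is bounded on $U$, equation (\ref{main}) becomes
\begin{equation}\label{jump}
aE=JE+I+Q_>\qquad\mbox{on }U .
\end{equation}

{\it The remaining triads.} We claim that on $U$
\begin{equation}\label{far}
c_0\le\ell_>\le C(\rho),\qquad c_0\le Q_>\le C(\rho),
\end{equation}
with $c_0>0$ independent of $\rho$. The upper bounds follow from (\ref{elem}),
(\ref{damp}) and (\ref{en}). The lower bound on $\ell_>$ follows from
(\ref{damp}) and (\ref{low}). For $Q_>$, note that by (\ref{low}) some interval
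of length $1/4$ in $[4,4M^2]$ carries energy $\gtrsim1$. For $p,q$ in it and
$k\in U$,
\[
1-\mu^2=\frac{[k^2-(p-q)^2]\,[(p+q)^2-k^2]}{4p^2q^2}\gtrsim1 ,
\]
so these pairs alone give $Q_>\gtrsim1$.

{\it The kernel $J$.} Since $d\mu=k\,dk/pq$, the estimate (\ref{damp}) gives,
for $p\in U$,
\[
\int_UJ(k,p)\,dk\le\frac43\int_0^\rho\av{\theta A}E(q)\,dq
=\ell_<(p)+O(\rho^{4/3}).
\]
For the integral over $p$, let $\mu'$ be the cosine between the modes $k$ and
$q$. The sine rule gives
$(1-\mu^2)\,k\,dp/pq=(k/p)^4(1-\mu'^2)\,d\mu'$. Now $A(k/p)^4$ and the
coefficient appearing in $\ell_<(k)$ both equal $k^2+O(q)$. Hence
\[
\int J(k,p)\,dp=\ell_<(k)+O(\rho^{1/3}).
\]
In the same way, the integral of $J|k-p|^s$ over either variable is
$O(\rho^{s-2/3})$ for $s=5/6$ and $s=1$. By (\ref{en}) we also have
$J\lesssim|k-p|^{-5/3}$.

Fix a Lipschitz function $0\le\varphi\le1$ supported in $U$ and equal to $1$ on
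$[3/4,3/2]$. With $y=|k-p|$ we have
$y\varphi^6\le y^{5/6}\varphi^7+y^2$, as one sees by comparing $\varphi$ with
$y^{1/6}$. So for $y\le1$ and an absolute $C_1$,
\begin{equation}\label{cut}
\varphi(k)^7\le(1+C_1y^{5/6})\varphi(p)^7+C_1y^2 .
\end{equation}
Put $\tilde J=(1+C_1y^{5/6})J$. By (\ref{far}) we can now fix an absolute
$\rho$ such that, on $U$,
\begin{equation}\label{sums}
\int\tilde J(k,p)\,dp\le a(k)-c_0/2,\qquad
\int_U\tilde J(k,p)\,dk\le a(p)-c_0/2 .
\end{equation}

{\it A comparison principle.} Suppose $V$ is locally integrable, $V\le0$
outside $U$, and $aV\le\tilde JV$ on $U$. Then $aV_+\le\tilde JV_+$ on $U$.
Integrating and using (\ref{sums}) gives $\int V_+=0$, that is $V\le0$. The
same holds with $J$ in place of $\tilde J$.

For the lower bound, the estimates above give
\[
a\varphi-J\varphi=\Big(a-\int J\,dp\Big)\varphi
+\int J(k,p)\,[\varphi(k)-\varphi(p)]\,dp\lesssim1 .
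\]
By (\ref{jump}) and (\ref{far}), the function $V=c\varphi-E$ satisfies
$aV\le JV$ for a small absolute $c$. Hence $E\ge c$ on $[3/4,3/2]$.

For the upper bound, multiply (\ref{jump}) by $\varphi^7$ and use (\ref{cut}).
Since $y^2J\lesssim1$ and $\int_{1/4}^\infty E\lesssim1$, we get
$a\varphi^7E\le\tilde J(\varphi^7E)+C_2$ with $C_2$ absolute. By (\ref{sums}),
the function $V=\varphi^7E-2C_2/c_0$ satisfies $aV\le\tilde JV$. Hence
$E\le2C_2/c_0$ on $[3/4,3/2]$. This proves (iii).

\subsection{The Kolmogorov constant}

Suppose (iv) fails for some $\eta$. In units $\eps=K=1$ there are then
solutions $E_n$ with $\sigma_n\to0$, so that $\Lambda_n\to0$ and $\nu_n\to0$,
whose plateau heights stay at distance more than $\eta$ from $C_*$. By (iii) a
subsequence of the heights converges to some $C_K\in[c,C]$. Then
$E_n\to C_Kk^{-5/3}$ in $L^\infty_{\rm loc}(0,\infty)$.

By (\ref{up}) and Lemma 3, a further subsequence of $\Phi^n$ converges to a
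solution of (\ref{Phi}) for this spectrum and $\nu=0$. By Lemma 4 the limit is
the similarity solution with $t$ replaced by $C_K^{1/2}t$. Its memory time is
thus $C_K^{-1/2}$ times the one in (\ref{CK}). The uniform tail bound
(\ref{loc}) lets us pass to the limit in (\ref{weak}), which gives
$\Pi_n(1)\to(C_K/C_*)^{3/2}$. But $\Pi_n(1)\to1$ by (\ref{const}). So
$C_K=C_*$, a contradiction.

\subsection{Existence}

We first add a friction $\alpha>0$ to the left side of (\ref{main}), leaving
(\ref{Phi}) unchanged, and allow $E$ to be a measure on $[0,\infty)$. By
(\ref{damp}), $0\le\ell\lesssim\nu^{-1}\int E$. So we can choose $R$ such that
$\ell\le R$ whenever $\int E\le1/\alpha$. The set
\[
{\cal K}=\Big\{E\ge0:\ \int E\le1/\alpha,\quad
2\nu\int k^2E\le1+R/\alpha\Big\}
\]
is convex and weakly compact. Consider the map
\[
E\mapsto\frac{I+T+RE}{\alpha+2\nu k^2+R}.
\]
The numerator is nonnegative and has mass $1+R\int E\le1+R/\alpha$. So the map
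sends $\cal K$ into itself.

The map is weakly continuous. Indeed, $K^{-4/3}\Omega(K)$ is uniformly bounded
on $\cal K$, and (\ref{Phi}) has a unique solution there. By Lemma 3, $\theta$
depends continuously on $E$. For bounded continuous $\psi$, the kernel $W_\psi$
is then bounded and jointly continuous in $(p,q,E)$. This includes $p=q=0$,
where the differences of $\psi$ vanish. The Schauder-Tychonoff theorem gives a
fixed point $E_\alpha$, which satisfies
$(\alpha+2\nu k^2)E_\alpha=I+T$.

Pairs with $pq=0$ do not contribute to $T$, and pairs with $pq>0$ give an
absolutely continuous $Q$. Therefore $E_\alpha$ has no atom at $0$, and
$E_\alpha=(I+Q)/(\alpha+2\nu k^2+\ell)$ is a function.

The friction only adds a nonnegative term to the left side of (\ref{bal}). So
(\ref{up}) and (\ref{en}) hold uniformly in $\alpha$, as does
$2\nu\int k^2E_\alpha\le1$. Along a sequence $\alpha\to0$, the $E_\alpha$
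converge weakly to a measure $E$ with finite $\int(1+k^2)E$ and no atom at $0$.
By the continuity just shown, $E$ satisfies (\ref{main}) against compactly
supported test functions. As before, it is a function. This proves (i) and
completes the proof of the theorem. \qed

\section{Comments}

The fixed point of \cite{To} was studied further in \cite{CT,MM,CDW}, and the
leading order approximation of \cite{CDW} gives $C_K\approx1.57$ \cite{Ca}.
These are numerical results for chosen profiles. The amplitude in this type of
truncation depends on the force \cite{To} and, in a recent magnetohydrodynamic
computation, on the regulator \cite{CO}. The large wavenumber expansion of
\cite{TCW} gives the time dependence of correlations, but its leading term
vanishes at equal times. Theorem 1 determines the equal-time exponent exactly,
for all admissible forces, and excludes a force dependent plateau.

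The closure and its similarity solution are due to Kaneda \cite{Ka}, and were
obtained in another way by Kida and Goto \cite{KG}. Their numerical evaluation
of that solution gives $C_*\approx1.72$, against a measured value of about
$1.6$ \cite{Sr}. We quote this number and do not use it. What is new here is
that the forced problem has solutions, and that all of them are tied to the
Kolmogorov spectrum.

Rigorous Kolmogorov spectra were known for simplified cascades such as the
dyadic model \cite{CFP}. For wave turbulence there are results near the
Kolmogorov-Zakharov state \cite{CDG}. For the Navier-Stokes equations
themselves, the $4/5$ law is known under a hypothesis on the dissipation
\cite{BCPW}. The work closest in method is \cite{FLNV}, on coagulation with a
source. From it we take the idea of extracting two-sided power law bounds from
a constant flux. There the flux kernel is positive by construction. Here
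positivity is the content of Lemma 2, which also shows that the triadic flux is
comparable to a smoothed form of Heisenberg's eddy viscosity flux \cite{He}.
Parts (ii) and (iii) use the memory time only through Lemma 1, so they hold for
any other memory time with those properties.

Several questions remain open. We have not proved that the solution is unique,
or that the compensated spectrum converges. A bounded modulation in $\ln k$ is
compatible with the theorem, and such modulations do occur for some coagulation
kernels \cite{FLNV2}. The constants $c$, $C$ and $B$ have not been optimized.
Finally, part (iii) shows that this truncation has no anomalous exponent in the
spectrum, so intermittency corrections must be sought beyond it.

\end{document}
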